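# Non-integrability of the spherical double pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the double pendulum in three-dimensional space, with and without gravity. For all masses and lengths, we prove that every real-meromorphic first integral is functionally dependent on the energy and the conserved components of the angular momentum. This proves a conjecture of Stachowiak and Szumiński. With gravity, the conclusion also holds separately on every sufficiently high energy level. The proof uses the differential Galois group of the variational equations along the whole manifold of planar motions, so no particular solution of the heavy system is required.

## 1. Introduction

The double pendulum is a standard example of chaotic motion, but rigorous results on its integrability have mostly concerned special cases. For the planar system, Burov [1], Dullin [2] and Ivanov [3] used splitting of separatrices near limiting values of the parameters. Bolotin and Negrini [4] applied a variational criterion in a region of parameters, and Salnikov [5] computed monodromy matrices numerically for equal masses and lengths. Work on the spherical system has dealt with its reduction and relative equilibria [6] and with the topology of its energy levels [7].

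The methods of Ziglin [8] and of Morales-Ruiz and Ramis [9] normally start from an explicit solution. Stachowiak and Szumiński [10] obtained such solutions by confining the masses to special surfaces, and proved that two restricted pendula are not meromorphically integrable. They presented this as a step towards the conjecture that the unrestricted three-dimensional pendulum has no additional first integrals. The lack of a suitable solution is still named as the obstacle, even in the plane, in the recent paper [11].

We prove the conjecture for all masses and lengths (Theorem 3.1), and also settle the weightless case (Theorem 2.1). We exclude even a single additional integral, which is stronger than Liouville non-integrability for a system with four degrees of freedom. We work with *real-meromorphic* functions, that is, local quotients of real-analytic functions, with complex values allowed. This class contains both the real-analytic functions and those meromorphic on the complexified phase space.

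The leading-term argument and the use of complex loops near a real separatrix are due to Ziglin [8, 12]. We combine them with Moser's normal form [13], Poincaré's small-parameter method and the Picard–Lefschetz formula. The main step is to turn an integral into an identity on a whole family of levels of the weightless system. This identity can be continued to a complex limit where it is disproved by hand.

## 2. Model 1: weightless spherical double pendulum

We keep gravity in the preliminary formulas, since Section 3 needs them. Let $(x_j,y_j,z_j)$, $j=1,2$, be the unit vectors along the arms, with the $x$ axis pointing down. Write $x=(x_1,x_2)^T$, and similarly $y$ and $z$. The Lagrangian is
$$
L=\tfrac12\left(\dot x^TM\dot x+\dot y^TM\dot y+\dot z^TM\dot z\right)+g\,a\cdot x,\qquad M=\begin{pmatrix}A&B\\B&C\end{pmatrix},
$$
where
$$
A=(m_1+m_2)l_1^2,\quad B=m_2l_1l_2,\quad C=m_2l_2^2,\quad a=\big((m_1+m_2)l_1,\ m_2l_2\big).
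$$
We use only that $M$ is positive definite, $B>0$ and $a_2\ne0$.

Rescaling time turns the energy level $H=E>0$ into the level $H=1/2$ with gravity $\varepsilon=g/(2E)$. With $\Lambda$ the diagonal matrix of Lagrange multipliers, the equations of motion are
$$
M\ddot x+\Lambda x=\varepsilon a,\qquad M\ddot y+\Lambda y=0,\qquad M\ddot z+\Lambda z=0. \tag{2.1}
$$
Put $\omega(\xi,\eta)=\xi^TM\dot\eta-\dot\xi^TM\eta$. The components of the angular momentum are $J_x=\omega(y,z)$, $J_y=\omega(z,x)$ and $J_z=\omega(x,y)$. The first is always conserved, and all three are conserved when $\varepsilon=0$.

### 2.1. Planar motions and variational equations

On the invariant manifold $\mathcal N=\{z=\dot z=0,\ H=1/2\}$ put
$$
w_j=x_j+\mathrm iy_j=e^{\mathrm i\theta_j},\qquad \theta=\theta_2-\theta_1,\qquad c=\cos\theta,\qquad J=J_z|_{\mathcal N},
$$
$$
I(c)=A+C+2Bc,\qquad D(c)=AC-B^2c^2,\qquad \kappa=\sqrt{AC}/B>1 .
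$$
Then
$$
J=I\dot\theta_1+(C+Bc)\dot\theta,\qquad J^2+D\dot\theta^2=I\,(1+2\varepsilon\,a\cdot x).
$$
We use $(\theta,\dot\theta,\theta_1)$ as coordinates where $J>0$. The normal variational equation is
$$
M\ddot\xi+\Lambda\xi=0. \tag{2.2}
$$
It acts on the rank four bundle $\mathcal V$ with fibre coordinates $(\xi,\dot\xi)$, preserves $\omega$, and has the solution $y$. It therefore induces a *reduced equation* on the rank two bundle $\mathcal R=y^\perp/\langle y\rangle$, where $\perp$ refers to $\omega$. These equations are reversed by
$$
\sigma(\theta,\dot\theta,\theta_1;\xi,\dot\xi)=(-\theta,\dot\theta,-\theta_1;\xi,-\dot\xi).
$$

For $\varepsilon=0$, the folded rotation $\gamma_0=\{\theta=\pi,\ \dot\theta=0\}$ is a hyperbolic periodic orbit in $\mathcal N$. Its angular velocity is $\Omega=I(-1)^{-1/2}$, and its exponents are $\pm\lambda\Omega$, where $\lambda^2=BI(-1)/D(-1)$. Its two separatrix loops cross $\theta=0$. Along $\gamma_0$ we have $\Lambda=\Omega^2\operatorname{diag}(A-B,C-B)$, so the exponents of the reduced equation are $\pm\mathrm i\nu\Omega$, with
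$$
\nu^2=\frac{(A-B)(C-B)}{AC-B^2}=1-\lambda^2<1. \tag{2.3}
$$

For small real $\varepsilon$, let $K_\varepsilon$ be the union of the continued orbit $\gamma_\varepsilon$ and the pieces of its separatrices between $\gamma_\varepsilon$ and $\theta=0$. Let $\mathbb K_\varepsilon$ be the field of germs along $K_\varepsilon$ of meromorphic functions on the complexification of $\mathcal N$. It is a differential field with derivation $d/dt$. Galois groups will be taken over $\mathbb K_\varepsilon$, with its constants extended to their algebraic closure.

Let $\mathcal P$ be the return map near $\gamma_\varepsilon$ on the section $\Sigma=\{\theta_1=0\}$. Moser's theorem [13] states that an analytic area-preserving map has, near a hyperbolic fixed point, analytic coordinates in which
$$
\mathcal P(u,v)=(\rho u,\rho^{-1}v),\qquad \rho=\rho(h),\qquad h=uv,\qquad |\rho|>1 .
$$
The normalizing series has no small divisors and its majorants are uniform in small complex $\varepsilon$. Hence the coordinates and $\rho$ are holomorphic in $\varepsilon$.

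**Lemma 2.1.** *A $\mathcal P$-invariant meromorphic germ at the origin is a function of $h$. An invariant meromorphic section of $\mathcal V$ is holomorphic off $uv=0$. Moreover, $h\circ\sigma=h$.*

*Proof.* Polar curves of invariant objects are invariant. A branch $v=bu^r+\cdots$ with $b\neq0$ and $r>0$ has infinitely many images under $\mathcal P$, so poles lie on the axes. An invariant function thus has a Laurent series $\sum_j u^jF_j(h)$, and $\rho^jF_j=F_j$ leaves only $j=0$.

In particular $h\circ\sigma=\chi(h)$ with $\chi\circ\chi=\mathrm{id}$. The involution $d\sigma$ exchanges the axes, so $\chi'(0)=1$, and therefore $\chi=\mathrm{id}$. ∎

For $\varepsilon=0$, the function $h$ is an invertible function of $J$, because $J$ has a non-degenerate critical point at the origin of $\Sigma$.

We use five arcs of fixed points of $\sigma$. The *central arc* is $\theta=\pi$, $\theta_1=0$. We parametrize it by $s$, the value of $\dot\theta$ measured from $\gamma_\varepsilon$. The four *outer arcs* are given by $\theta=0$ and $\theta_1\in\{0,\pi\}$, near the two loops. Extend $h$ to them by the forward flow; it is a coordinate on each of them.

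A small complex $s\ne0$ determines a value of $h$, and hence five *marked points*: $s$ itself and one point on each outer arc. For a small fixed $\delta$, it also determines the annulus
$$
\mathcal A=\{uv=h,\ |u|,|v|<\delta\}\subset\Sigma ,
$$
from which all marked points are reached by the flow.

Let $W(s,\varepsilon)$ be the space of holomorphic sections of $\mathcal V$ over $\mathcal A$ which are invariant under the return map and whose transports to the marked points are fixed by $\sigma$. Define $W_n(s,\varepsilon)$ in the same way for homogeneous polynomials of degree $n\geq1$ on $\mathcal R$. When $h$ is small enough, the invariance equation extends an invariant section from a smaller annulus $|u|,|v|<\delta'$ to a neighbourhood of $\overline{\mathcal A}$.

### 2.2. The non-integrability proof

**Theorem 2.1.** *Let $g=0$. For all masses and lengths and every $E>0$, each real-meromorphic first integral on the level $H=E$ is functionally dependent on $J_x,J_y,J_z$.*

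Let $\varepsilon=0$. Define $c_0$ by $I(c_0)=J^2$, and put $k=J^{-2}$ and $\tau=J/\dot\theta$. The separatrix corresponds to $c_0=-1$. We have
$$
\tau^2=\frac{D(c)}{kI(c)-1}=\frac{D(c)\,I(c_0)}{2B(c-c_0)}, \tag{2.4}
$$
$$
b_1:=\frac{d\theta_1}{d\theta}=\frac{\tau-C-Bc}{I},\qquad b_2:=\frac{d\theta_2}{d\theta}=b_1+1 .
$$
Now $x$ also solves (2.2), and $\omega(x,y)=J\neq0$. So $\mathcal R$ is identified with $\langle x,y\rangle^\perp$. For $\zeta=M\xi$, the conditions $\omega(x\pm\mathrm iy,\xi)=0$ read
$$
\sum_j e^{\pm\mathrm i\theta_j}\big(\dot\zeta_j\mp\mathrm i\dot\theta_j\zeta_j\big)=0.
$$
Solving for $\dot\zeta$ gives the following system on the curve (2.4):
$$
\frac{d\zeta}{dc}=\frac1{1-c^2}\begin{pmatrix}cb_1&b_2\\-b_1&-cb_2\end{pmatrix}\zeta . \tag{2.5}
$$

At the four points over $c=\pm1$ the exponents are $0$ and $1/2$. The local monodromies there are reflections. They send $\zeta(\theta)$ to $\zeta(-\theta)$, so they coincide with $\sigma$.

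Let $\Gamma$ be the group generated by these four reflections. The two sheets over $[-1,1]$ are joined through the ramification point $c_0$, along the segment $[0,c_0]$ when $c_0$ is not real. For $c_0$ near $-1$, $\Gamma$ is the monodromy group over a neighbourhood of $[-1,1]$.

**Lemma 2.2.** *For all but countably many $c_0$ near $-1$, the group $\Gamma$ has no finite orbit on $\mathbb P^1$.*

*Proof.* Call a subset of $\mathbb P^1$ *special* if it has one or two points, or is a Möbius image of the vertex set of a regular octahedron or icosahedron. By the classification of algebraic subgroups of $\mathrm{SL}(2,\mathbb C)$ [14], a group with a finite orbit preserves a special set. Equivalently, it has a semi-invariant binary form of degree 12.

This is an algebraic condition on the generators, which are holomorphic in $c_0$. Suppose that the lemma fails. Then the condition holds identically, and under every analytic continuation in $c_0$.

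*Step 1: the points at infinity.* For $k\ne0$ there is one point over $c=\infty$, with local parameter $c^{-1/2}$. There $b_1\to-1/2$ and $b_2\to1/2$, so (2.5) has a simple pole with residue $-\mathrm{Id}$. The local monodromy is trivial.

For $k=0$ the curve is the conic $\tau^2=B^2c^2-AC$. It has two points $\infty_1,\infty_2$ at infinity, where $\tau\sim Bc$ and $\tau\sim-Bc$ respectively. At $\infty_1$ we have $b_1=O(1/c)$, and in the variable $t=1/c$ the system is
$$
\frac{d\zeta}{dt}=\begin{pmatrix}O(1)&1+O(t)\\O(t)&-t^{-1}+O(1)\end{pmatrix}\zeta .
$$
The exponents are $0$ and $-1$. The solution with $\zeta_2\sim1/t$ contains a logarithm, since $d\zeta_1/dt\sim1/t$. So the local monodromy is a non-trivial unipotent matrix. Its only eigenline is spanned by the holomorphic solution, for which $\zeta_2(\infty_1)=0$. The same holds at $\infty_2$ with the components exchanged.

*Step 2: turning $c_0$ around infinity.* Choose a sheet over $[-1,1]$ and one of the two imaginary half-axes. Let $\mathcal D$ be the group generated by the two reflections on that sheet. Let $T$ be the monodromy of a large fixed circle $|c|=c_*$, reached from that sheet along the half-axis. These matrices are holomorphic at $k=0$, and $T(0)$ is a non-trivial unipotent matrix.

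Move $c_0$ outside the circle through the half-plane containing the half-axis. Then $\Gamma=\langle\mathcal D,\mathcal D'\rangle$, where $\mathcal D'$ comes from the other sheet. The part of the curve over $|c|>c_*$ is an annulus branched over $c_0$ and $\infty$, and by Step 1 its monodromy is generated by $T$. By the Picard–Lefschetz formula, a full turn of $c_0$ twists this annulus twice. Hence all the groups
$$
\langle\mathcal D,\ T^{2n}\mathcal D'T^{-2n}\rangle,\qquad n\in\mathbb Z,
$$
have finite orbits. In Steps 3 and 4 we work in $\mathrm{PGL}(2,\mathbb C)$ and omit countably many values of $k$. In particular, $T$ has infinite order.

*Step 3: the two reflections on a sheet are distinct.* Otherwise they coincide identically. A turn of $c_0$ around $-1$ leaves the reflection at $c=1$ unchanged and performs a half-twist of the two points over $-1$. So the two reflections over $-1$ also coincide identically. By Step 2, $T^2$ then commutes with them. This is impossible at $k=0$, because a non-trivial unipotent element commutes with no involution.

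*Step 4: an invariant line at $k=0$.* Two distinct involutions have a finite common centralizer. Consequently they preserve only finitely many special sets. Indeed, a one-point set is fixed by each of them, and a two-point set determines an involution in the centralizer. For a polyhedron, the two involutions are simultaneously conjugated into a fixed finite group, and their images determine the conjugating map up to the centralizer.

For each $n$ choose a special set $Z_n$ preserved by $\mathcal D$, such that $T^{-2n}Z_n$ is preserved by $\mathcal D'$. There are $n\ne n'$ with $Z_n=Z_{n'}=:Z$ and $T^{-2n}Z=T^{-2n'}Z$. Since $T$ has infinite order, $Z\subset\operatorname{Fix}T$. Letting $k\to0$, we find that both reflections of $\mathcal D$ preserve the eigenline of $T(0)$.

This line does not depend on the chosen half-axis. To see this, let $\alpha$ be the product of the two reflections. At $k=0$ it has a double eigenvalue, so for small $k$ it is not an involution. Thus $Z\subset\operatorname{Fix}\alpha$. If $\alpha$ has two fixed points, each reflection exchanges them, since it conjugates $\alpha$ to $\alpha^{-1}$. Hence $Z=\operatorname{Fix}\alpha$ for either half-axis.

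At $k=0$, the two lifts of $[-1,1]$ and three of the four lifted half-axes form a tree. It contains $\infty_1$, $\infty_2$ and the four points over $\pm1$. We have found a single-valued invariant line field near this tree. The system has at most one further singular point, as shown below. The whole monodromy group at $k=0$ therefore preserves a line.

*Step 5: counting exponents.* If $A\ne C$, the further singular point is $I=0$, $\tau=(A-C)/2$. It is a simple pole with exponents
$$
\pm\frac{A-C}{\sqrt{(A+C)^2-4B^2}}\in(-1,1).
$$
If $A=C$, the form $b_1\,dc$ is holomorphic where $I=0$, and there is no such point.

The system is Fuchsian, so the invariant line is spanned by a solution whose non-zero components have rational logarithmic derivatives. By (2.5), $\zeta_2\not\equiv0$. The exponents of $\zeta_2$ must sum to zero. But its exponent is at least $1$ at $\infty_1$, is greater than $-1$ where $I=0$, and is non-negative elsewhere. This is a contradiction. ∎

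Let $\beta$ be the monodromy of the reduced equation along the core of $\mathcal A$. It is the product of the two reflections over $c=-1$. Let $\mu^{\pm1}$ be its eigenvalues, and let $\Phi=\oint b_1\,d\theta$ along the same loop. As $c_0\to-1$, the complex time along the core tends to $\pm2\pi\mathrm i/(\lambda\Omega)$. Hence
$$
\Phi\to\pm2\pi\mathrm i/\lambda,\qquad \mu\to e^{\pm2\pi\nu/\lambda}. \tag{2.6}
$$
In particular, $|e^{\mathrm i\Phi}|\ne1$ near the separatrix.

**Lemma 2.3.** *For all but countably many $c_0$ near $-1$, there is no relation $\mu^l=e^{\mathrm ij\Phi}$ with integers $l$ and $j\neq0$.*

*Proof.* Such a relation requires $l\neq0$. If the lemma fails, then identically
$$
\operatorname{tr}\beta=2\cos(r\Phi+\phi_0),
$$
with real constants $r\ne0$ and $\phi_0$. By (2.3) and (2.6), $|r|=|\operatorname{Re}\nu|<1$.

Continue through the upper half-plane to $c_0=\kappa+d$, with $d$ small. The circle $|c-\kappa|=2|d|$ lifts to a vanishing cycle of length $O(|d|)$, on which $\tau$ is bounded. By (2.4), $\tau$ is a non-zero holomorphic factor times $\sqrt{(c-\kappa)/(c-c_0)}$. So $\oint b_1\,dc=Cd+O(d^2)$ for some constant $C\neq0$, unrelated to the entry of $M$. The monodromy of the cycle is
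$$
T_1=\mathrm{Id}+\frac{\oint b_1\,dc}{1-\kappa^2}\begin{pmatrix}\kappa&1\\-1&-\kappa\end{pmatrix}+O(d^2).
$$
Put $\Phi_1=\oint b_1\,d\theta$ over this cycle. Since $d\theta=-dc/\sin\theta$, the number $\Phi_1$ is exactly of order $d$, and $T_1$ has eigenvalues $\mu_1^{\pm1}$ with $\mu_1=1+\mathrm i\Phi_1+O(d^2)$.

Write $\beta=RR'$ with reflections $R,R'$. The period $\Phi$ is, up to sign, twice the integral of $b_1\,d\theta$ along the arc joining the two points over $-1$ through $c_0$. After $n$ turns of $d$ around zero, $\beta$ becomes $RT_1^{2n}R'T_1^{-2n}$ and $\Phi$ becomes $\Phi\pm4n\Phi_1$.

As a function of $n$, the trace is a linear combination of $1$ and $\mu_1^{\pm4n}$. Therefore $e^{4\mathrm ir\Phi_1}\in\{1,\mu_1^{\pm4}\}$. Letting $d\to0$ gives $r\in\{0,\pm1\}$, a contradiction. ∎

For $\varepsilon=0$ and small $s$, the flow spreads an invariant object on $\mathcal A$ over a *tube*. This is the product of a slightly smaller annulus in the level curve $(\theta,\dot\theta)$ with the real circle of $\theta_1$. The equations do not involve $\theta_1$, so each Fourier component in $\theta_1$ is again invariant. Since $|e^{\mathrm i\Phi}|\neq1$, a holomorphic first integral on the tube is constant.

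**Lemma 2.4.** *For all but countably many small $s$, we have $W_n(s,0)=0$ for every $n\ge1$.*

*Proof.* Expand $S\in W_n(s,0)$ as $\sum_j S_je^{\mathrm ij\theta_1}$. If $S_j\ne0$, then $e^{\mathrm ij\Phi}$ is an eigenvalue of $\beta$ acting on polynomials, hence a power of $\mu$. Lemma 2.3 leaves only $j=0$.

Thus $S$ is invariant under $\beta$. By the conditions at the marked points, it is also invariant under one reflection over $-1$ and both reflections over $1$. So it is $\Gamma$-invariant. If $S\neq0$, its roots contain a finite orbit, contrary to Lemma 2.2. ∎

The next lemma applies to every small real $\varepsilon$.

**Lemma 2.5.** *Suppose that the Galois group of the reduced equation over $\mathbb K_\varepsilon$ is not $\mathrm{SL}(2)$. Then, for some $n$, $W_n(s,\varepsilon)\ne0$ for all sufficiently small $s\ne0$. If the constants of $\mathbb K_\varepsilon$ are $\mathbb C$, one can take $n=48$.*

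*Proof.* By [14, 15], there is a non-zero polynomial $S$ of degree 12 on $\mathcal R$ with $\dot S$ proportional to $S$. Its coefficients lie in $\mathbb K_\varepsilon$ after a finite extension of the constants. Multiplying by conjugates if necessary, we may take them in $\mathbb K_\varepsilon$. Replacing $S$ by $S\,\sigma^*S$, we may also assume $\sigma^*S=S$.

Near $\gamma_\varepsilon\cap\Sigma$, multiply $S$ by a meromorphic function to make its coefficients holomorphic and coprime. Let $S_0$ be the restriction to $\Sigma$. By coprimality, the return map multiplies $S_0$ by a holomorphic unit $b(u,v)$, and $\sigma^*S_0$ is a unit times $S_0$.

The terms $u^jv^l$ of $\log b$ with $j\ne l$ can be removed by multiplying $S_0$ by a unit, because the divisors $\rho^{j-l}-1$ are bounded away from zero. So we may assume $b=b(h)$. Then $\sigma^*S_0$ has multiplier $1/b(h)$. The polynomial $S_1=S_0\,\sigma^*S_0$ is therefore invariant, and is a unit times $S_0^2$.

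For small $h$, the orbits leading to the marked points stay near $K_\varepsilon$. Near each marked point, the transport of $S_0$ is holomorphic and proportional to $S$, hence to its own image under $\sigma$. At the marked point, $\sigma$ thus multiplies it by $\pm1$, and fixes $S_1$. Finally, the common zeros of the coefficients of $S_0$ are isolated. Hence $S_1$ is a non-zero element of $W_n(s,\varepsilon)$. ∎

We recall Ziglin's leading-term construction [8]. Near $\mathcal N$, a non-zero meromorphic function $F$ on the energy level is locally a quotient of power series in $(z,\dot z)$. The quotient $F^\circ$ of their lowest homogeneous parts is a rational function on $\mathcal V$ with coefficients in $\mathbb K_\varepsilon$. We call its degree the *order* of $F$.

If $F$ is a first integral, then $F^\circ$ is a first integral of (2.2). In a basis of solutions, $F^\circ$ has constant coefficients and is invariant under the Galois group [9, 15].

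*Proof of Theorem 2.1.* By Lemmas 2.4 and 2.5, the Galois group acts as $\mathrm{SL}(2)$ on $\langle x,y\rangle^\perp$, and it fixes $x$ and $y$. Its rational invariants are therefore generated by $\omega(y,\xi)$ and $\omega(\xi,x)$. These are the leading terms of $J_x$ and $J_y$. By Lemma 2.1, the constants of $\mathbb K_0$ are the meromorphic germs in $J$.

So the leading term of any first integral $F$ is also the leading term of a rational function of $J_x,J_y$ with coefficients meromorphic in $J_z$. Subtracting that function gives a first integral of higher order, or zero. Repeating this shows that $dF\wedge dJ_x\wedge dJ_y\wedge dJ_z$ vanishes to infinite order along $\mathcal N$. It vanishes identically, because the energy level is connected. ∎

## 3. Model 2: heavy spherical double pendulum

Now let $g\neq0$. High energy corresponds to small $\varepsilon\ne0$. The components $J_y$ and $J_z$ are no longer conserved. We must show that they have no substitutes, without assuming any regular dependence of an integral on $\varepsilon$.

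### 3.1. The non-integrability proof

**Theorem 3.1.** *Let $g\ne0$. For all masses and lengths there is $E_0$ such that, for each $E>E_0$, every real-meromorphic first integral on the level $H=E$ is functionally dependent on $J_x$.*

*Consequently, every real-meromorphic first integral $F$ on the whole phase space satisfies $dF\wedge dH\wedge dJ_x=0$. In particular, the system is not Liouville integrable in this class.*

We begin with an obstruction in the weightless system.

**Lemma 3.1.** *Let $\varepsilon=0$. For all but countably many $c_0$ near $-1$ with $\operatorname{Im}c_0>0$, there is no holomorphic function $G$ on the tube such that $\dot G=a\cdot x$ and the forward continuation of $G$ vanishes at the four outer marked points.*

*Proof.* Suppose that $G=\sum_j G_je^{\mathrm ij\theta_1}$ is such a function. First integrals on the tube are constant. Hence only $j=0,\pm1$ occur, $G_0$ is constant, and $G_{\pm1}$ are uniquely determined. Since $-G\circ\sigma$ solves the same equation,
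$$
G_{-1}(\theta,\dot\theta)=-G_1(-\theta,\dot\theta).
$$
The conditions at $\theta_1=0$ and $\theta_1=\pi$ give $G_1+G_{-1}=0$ at $\theta=0$. So, on each loop, the continuations of $G_1$ to $\theta=0$ from the two sides agree.

It follows that $f=2JG_1$ is single-valued on the level curve over a neighbourhood of the real $\theta$-circle. It satisfies
$$
\frac{df}{d\theta}+\mathrm ib_1f=(a_1+a_2e^{\mathrm i\theta})\tau,\qquad\text{that is,}\qquad d(fw_1)=(a\cdot w)\,\tau\,d\theta. \tag{3.1}
$$

If $c_0$ is not real, or if $k$ is near zero, then $\tau$ is nowhere real on the real circle. The multiplier of the homogeneous equation then has modulus $\exp\oint\operatorname{Im}\tau\,d\theta/I\ne1$. So (3.1) has a unique periodic solution $f^\pm$ on each sheet. These solutions are holomorphic in $c_0$ in the upper half-plane, and in $k$ near $k=0$.

The existence of $G$ implies that $f^+$, continued along $[0,c_0]$ and back on the other sheet, becomes $f^-$. If this happens for uncountably many $c_0$ near $-1$, it happens throughout the upper half-plane.

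Take $c_0=\mathrm ip_0$ with $p_0\to+\infty$. Follow $c=\mathrm ip$, $\theta=\pi/2-\mathrm i\operatorname{arsinh}p$, from $p=1$ to $p=p_0$ and back on the other sheet. Parametrize this path by $q=\pm\sqrt{1-p/p_0}$, decreasing from near $1$ to near $-1$. With the appropriate starting sheet, (2.4) gives, uniformly on the path,
$$
\tau=\frac{Bc}{q}\big(1+O(p^{-1})\big),\qquad b_2=\frac{1+q}{2q}+O\Big(\frac1{p|q|}\Big),\qquad \mathrm i\,d\theta=\big(1+O(p^{-1})\big)\frac{dp}{p}.
$$
Also $w_1=O(w_2/p)$. Since $dp=-2p_0q\,dq$, we obtain
$$
d\log w_2=d\log(1-q)+O\Big(\frac{|dp|}{p^2|q|}\Big),\qquad \tau\,d\theta=-2Bp_0\big(1+O(p^{-1})\big)\,dq .
$$

The integral of the first error term over $p\ge p_1$ is $O(1/p_1)$, uniformly in $p_0$. Normalize $w_2=p_0$ at $q=0$. Then $w_2=p_0(1-q)\eta(q)$, where $\eta$ is uniformly bounded and tends to $1$ for each $q\in(-1,1)$. By dominated convergence,
$$
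\int(a\cdot w)\,\tau\,d\theta=2Bp_0^2\Big(a_2\int_{-1}^1(1-q)\,dq+o(1)\Big)=\big(4Ba_2+o(1)\big)p_0^2 .
$$
By (3.1), this integral is the difference of the values of $fw_1$ at the two ends. There $f^\pm$ stay bounded as $k\to0$, and $w_1=O(p_0)$. The difference is thus $O(p_0)$, which contradicts $Ba_2\ne0$. ∎

**Lemma 3.2.** *For all sufficiently small real $\varepsilon\ne0$, the constants of $\mathbb K_\varepsilon$ are $\mathbb C$.*

*Proof.* Let $F\in\mathbb K_\varepsilon$ be a non-constant first integral. By Lemma 2.1, $F$ is a function of $h$ and is $\sigma$-invariant. At fixed points, $d\sigma$ reverses $\partial_{\theta_1}$. Hence $\partial_{\theta_1}h=0$ on the outer arcs.

If this happens for a sequence of non-zero $\varepsilon$ tending to zero, it holds identically in $\varepsilon$. Apply to $h$ the fixed function which turns it into $J$ at $\varepsilon=0$. This gives a first integral $J+\varepsilon f_1+O(\varepsilon^2)$, where $J$ is the exact angular momentum on $\mathcal N$.

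By (2.1), $\dot J=-\varepsilon\,a\cdot y$. So $\dot f_1=a\cdot y$ along the weightless flow, and $G=\partial_{\theta_1}f_1$ satisfies $\dot G=a\cdot x$. Since $J\circ\sigma=J$, the function $G$ vanishes on the outer arcs. This contradicts Lemma 3.1. ∎

**Lemma 3.3.** *Let $\widetilde W$ denote $W$ or $W_{48}$. On a sufficiently small bidisc in $(s,\varepsilon)$, with $s\neq0$, the following hold.*

1. *For fixed $\varepsilon$, if $\widetilde W(s,\varepsilon)\ne0$ for all small $s$, then this is true for all $s$ in the disc.*
2. *For fixed $s$, either $\widetilde W(s,\varepsilon)=0$ for all small $\varepsilon\ne0$, or there is a holomorphic family $S_\varepsilon\in\widetilde W(s,\varepsilon)$ with $S_0\neq0$.*

*Proof.* In a holomorphic frame, invariance reads $S\circ\mathcal P=QS$, with $Q(u,v,\varepsilon)$ holomorphic and invertible. Consider the Banach space of vector series
$$
U=U_+(u)+U_-(v),\qquad U_+=\sum_{j\ge0}U_j(u/\delta)^j,\quad U_-=\sum_{j>0}U_{-j}(v/\delta)^j,\quad \|U\|=\sum_j|U_j| .
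$$
Using $uv=h$, multiplication by $u^jv^l$ acts on it with norm at most $\delta^{j+l}$, holomorphically in $h$. Put $S=U_+(u/\rho)+U_-(v)$. The invariance equation becomes
$$
\big[U_+(u)-QU_-(v)\big]+\big[U_-(v/\rho)-QU_+(u/\rho)\big]=0 .
$$
The first operator is invertible for small $\delta$ and $\varepsilon$, because $Q$ is close to a constant invertible matrix. The second is compact, because $|\rho|>1$.

The marked points add finitely many bounded linear conditions, holomorphic in $(s,\varepsilon)$. Thus $\widetilde W$ is the kernel of a holomorphic family of Fredholm operators.

Such a family reduces locally to a holomorphic matrix with the same kernel. For one parameter, the dimension of the kernel is therefore constant off a discrete set, where it can only increase. If this generic dimension is positive, the kernel has a non-vanishing local holomorphic section. Both assertions follow. ∎

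Fix a small $s_0$ with $\operatorname{Im}c_0>0$, outside the countable exceptional sets of Lemmas 2.4 and 3.1.

**Lemma 3.4.** *For all sufficiently small real $\varepsilon\ne0$, the reduced equation has Galois group $\mathrm{SL}(2,\mathbb C)$, and (2.2) has no solution $Y$ over $\mathbb K_\varepsilon$ with $\omega(y,Y)=1$.*

*Proof.* Since $W_{48}(s_0,0)=0$, part 2 of Lemma 3.3 gives $W_{48}(s_0,\varepsilon)=0$ for small $\varepsilon$. Part 1, together with Lemmas 2.5 and 3.2, proves the first assertion.

Suppose that $Y$ exists. The map $\sigma$ changes the signs of both $y$ and $\omega$. So $Y+\sigma^*Y$ is a $\sigma$-invariant solution whose product with $y$ is $2$. By Lemma 2.1 it defines a non-zero element of $W(s,\varepsilon)$ for all small $s\neq0$.

If this happens for a sequence of non-zero $\varepsilon$ tending to zero, Lemma 3.3 gives a holomorphic family $Y_\varepsilon\in W(s_0,\varepsilon)$ with $Y_0\ne0$. Decompose
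$$
Y_0=\alpha_1x+\alpha_2y+Y_r,\qquad Y_r\in\langle x,y\rangle^\perp .
$$
The coefficients are first integrals on the tube, hence constants. The decomposition is preserved by the flow and by $\sigma$. Since $y$ is odd under $\sigma$, we have $\alpha_2=0$. Also $\omega(Y_r,\cdot)^2\in W_2(s_0,0)=0$, so $Y_r=0$. We may thus assume $Y_0=x$.

Put $G_\varepsilon=\omega(Y_\varepsilon,x)$. By (2.1) and (2.2),
$$
\dot G_\varepsilon=\varepsilon\,a\cdot Y_\varepsilon,\qquad G_0=0 .
$$
At the outer marked points $\dot x=0$ and $\dot Y_\varepsilon=0$, so $G_\varepsilon$ vanishes there. The function $G=\lim_{\varepsilon\to0}G_\varepsilon/\varepsilon$ contradicts Lemma 3.1. ∎

*Proof of Theorem 3.1.* Take $E$ so large that Lemmas 3.2 and 3.4 apply. Let $\mathcal G$ be the Galois group of (2.2), acting on the solution space $V$. It preserves $\omega$, fixes $y$, and maps onto $\mathrm{SL}(2,\mathbb C)$ acting on $y^\perp/\langle y\rangle$. The kernel $\mathcal U$ lies in a three-dimensional Heisenberg group, whose centre consists of the maps
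$$
\xi\mapsto\xi+t\,\omega(y,\xi)\,y,\qquad t\in\mathbb C .
$$

Suppose that $\mathcal U$ is trivial. Then $\mathcal G\simeq\mathrm{SL}(2,\mathbb C)$, so $V$ is completely reducible. It then contains a fixed vector $Y$ with $\omega(y,Y)=1$. Fixed vectors are solutions over $\mathbb K_\varepsilon$, so this contradicts Lemma 3.4.

Hence $\mathcal U$ is non-trivial, and it contains the centre. Indeed, either $\mathcal U$ is a non-trivial algebraic subgroup of the centre and so equals it, or its image in the quotient $\mathbb C^2$ is non-zero. In the latter case the image is all of $\mathbb C^2$ by $\mathrm{SL}(2,\mathbb C)$-invariance, and commutators fill the centre.

The centre and a Levi subgroup $\mathrm{SL}(2,\mathbb C)$ together have an open orbit in each hyperplane $\omega(y,\xi)=\mathrm{const}\ne0$. All rational invariants of $\mathcal G$ are therefore functions of $\omega(y,\xi)$, the leading term of $J_x$.

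So a non-zero first integral $F$ of order $n$ has the same leading term as a constant multiple of $J_x^n$. Subtracting and repeating, we find that $dF\wedge dJ_x$ vanishes to infinite order along $\mathcal N$. Hence it vanishes on the connected level $H=E$.

A real-meromorphic first integral on the whole phase space restricts to all but countably many of these levels. Thus $dF\wedge dH\wedge dJ_x$ vanishes on a dense subset of $\{H>E_0\}$, and therefore everywhere. ∎

## 4. Conclusions

The spherical double pendulum has only its classical first integrals, for every choice of masses and lengths, with or without gravity. This proves the conjecture of [10], in a class of functions wider than the meromorphic class considered there.

The proofs apply to any positive definite $M$ with $B\ne0$ and any $a\ne0$. Reversing one unit vector and exchanging the indices reduce that case to $B>0$ and $a_2\ne0$. Thin rods with arbitrary mass distributions are therefore covered. The condition $B\neq0$ is sharp, since for $B=0$ the system splits into two integrable spherical pendula.

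The threshold $E_0$ is not explicit. Below it, Theorem 3.1 excludes integrals defined on the whole phase space, but not an integral existing only on an individual energy level.
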